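\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R} \def\E{\mathscr E} \def\D{\mathscr D} \def\X{\mathscr X}
\def\I{\mathscr I} \def\vv{\varepsilon} \def\d{\mathrm d} \def\e{\mathrm e}
\def\vol{\operatorname{vol}}

\title{\bf Spectral Convergence of Nearest Neighbour Graphs for Distributions with Unbounded Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be independent points with density $p$ on $\R^d$, $d\ge2$, and join each of them to its $k$ nearest neighbours. Under explicit conditions on $p$, which require neither bounded support nor a positive lower bound, we prove that the eigenvalues, eigenvectors and Cheeger cuts of this graph converge to those of
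$$Lu=-p^{-1}\operatorname{div}\big(p^{1-2/d}\nabla u\big)$$
whenever $\log n\ll k\ll n$. Poincar\'e and isoperimetric inequalities hold already for $k\ge C\log n$. No outlier has to be removed. The results cover all log-concave densities, Gaussian mixtures and Student laws. Examples show that neither of our two tail conditions can be dropped.
\end{abstract}

\section{Introduction}

Spectral clustering and Laplacian eigenmaps describe a data set through the first eigenvectors of a graph built on it. The usual first choice is the $k$-nearest neighbour graph, see \cite{L}. These methods are justified by showing that the spectrum of the graph converges to that of an operator determined by the law of the data. This was proved in \cite{LBB} for a fixed kernel, and in \cite{GS,GGHS} for a shrinking connection radius; see \cite{GSBLB,MP} for the corresponding results on Cheeger cuts. For nearest neighbour graphs, the pointwise limit was identified in \cite{THJ}, variational convergence of cuts was obtained in \cite{G}, and spectral convergence, with rates, was established by Calder and Garc\'ia Trillos \cite{CG}. Related self-tuned kernels are studied in \cite{CW}.

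The variational and spectral results for shrinking neighbourhoods in these papers assume that the support is compact and that the density is bounded away from zero. This excludes the normal law and Gaussian mixtures, which are the basic models of clustering. On non-compact spaces there are pointwise limit theorems \cite{HAL,BH}, but these do not control the spectrum: a single set of outliers which is weakly attached to the other points creates an eigenvalue near zero. Berry and Sauer \cite{BS} prove consistency of a variant of the nearest neighbour graph on compact manifolds and state the non-compact case as a conjecture. As far as we know, it has remained open whether the spectrum of the $k$-nearest neighbour graph converges for Gaussian data. In this paper we show that it does, for a large class of distributions and in the whole range $\log n\ll k\ll n$.

The difficulty is already visible for the standard normal law on $\R^d$, $d\ge2$. By \cite{P}, the largest distance from a sample point to its nearest neighbour is of order $\log\log n/\sqrt{\log n}$. So a graph with a fixed connection radius has isolated vertices unless the radius decreases logarithmically slowly. The nearest neighbour graph has no isolated vertices. However, the density varies by an unbounded factor across the neighbourhood of an extreme point, and most of the neighbours of that point do not choose it in return. Near such points the graph is not a discretization of the limit operator, and a different argument is needed.

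We now describe the general setting. Let $d\ge2$, let $X_1,X_2,\dots$ be independent with law $\mu(\d x)=p(x)\,\d x$, and let $\mu_n$ be the uniform probability measure on $\X_n=\{X_1,\dots,X_n\}$. Balls $B(x,r)$ are closed, and $\omega_d=\vol B(0,1)$. Fix $1\le k<n$. For $x\in\X_n$ let $r(x)$ be the distance from $x$ to its $k$-th nearest neighbour, and put $B_x=B(x,r(x))$. Almost surely $B_x$ contains exactly $k+1$ sample points. For $y\in\X_n$ we write $x\to y$ if $y\in B_x\setminus\{x\}$, and $x\sim y$ if $x\to y$ or $y\to x$. The relation $\sim$ defines the $k$-nearest neighbour graph. For $q\in\{1,2\}$ let
$$\vv=\Big(\frac kn\Big)^{1/d},\qquad m_q=\frac1{\omega_d}\int_{|z|\le1}|z_1|^q\,\d z,\qquad c_q=\frac{2\omega_d^{q/d}}{m_q},$$
$$\E_{n,q}(u)=\frac{c_q}{2nk\vv^q}\sum_{x\in\X_n}\sum_{y\sim x}|u(x)-u(y)|^q,\qquad u:\X_n\to\R.$$
The unnormalized and the normalized graph Laplacians are
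$$L_nu(x)=\frac{c_2}{k\vv^2}\sum_{y\sim x}\big(u(x)-u(y)\big),\qquad \tilde L_nu(x)=\frac k{\deg(x)}L_nu(x).$$
They are the operators of the form $\E_{n,2}$ on $L^2(\mu_n)$ and on $L^2(\tilde\mu_n)$ respectively, where $\tilde\mu_n=k^{-1}\deg\cdot\,\mu_n$. Let $0=\lambda_{n,0}\le\lambda_{n,1}\le\cdots$ be the eigenvalues of $L_n$.

Put $\bar p(r)=\sup_{|x|\ge r}p(x)$. We use the following conditions, for some choice of the origin.
\begin{enumerate}
\item[(A1)] The set $\Omega=\{p>0\}$ is open, convex and contains $0$, and $p$ is continuous on $\Omega$.
\item[(A2)] There is a constant $A\ge1$ such that
$$(1+|x|)^dp(x)\le A(1+t|x|)^dp(tx),\qquad x\in\R^d,\ t\in[0,1].$$
\item[(A3)] $\int_0^\infty\bar p(r)^{1/d}\,\d r<\infty$.
\end{enumerate}
They do not limit how fast $p$ decays, or how it oscillates from one direction to another. The limit energies are
$$\E_q(u)=\int_\Omega|\nabla u|^q\,p^{1-q/d}\,\d x,$$
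where $u\in H^1_{\rm loc}(\Omega)$ if $q=2$, and $u\in BV_{\rm loc}(\Omega)$ if $q=1$; in the latter case $|\nabla u|\,\d x$ stands for the total variation measure. Let $\D_q$ be the set of such $u\in L^q(\mu)$ with $\E_q(u)<\infty$. The form $(\E_2,\D_2)$ is closed on $L^2(\mu)$. Its operator is $Lu=-p^{-1}\operatorname{div}(p^{1-2/d}\nabla u)$, the Neumann Laplacian of the conformal metric $p^{2/d}|\d x|^2$. Finally, the Cheeger constants are
$$\I_n=\min_{0<\mu_n(S)\le1/2}\frac{\E_{n,1}(1_S)}{\mu_n(S)},\qquad
\I=\inf_{1_E\in\D_1,\ 0<\mu(E)\le1/2}\frac{\E_1(1_E)}{\mu(E)}.$$
Our main result reads as follows.

\begin{thm}\label{T}
Assume {\rm(A1)--(A3)}. Then $L$ has discrete spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\uparrow\infty$.
\begin{enumerate}
\item[$(1)$] There is a constant $C>0$, depending only on $p$, such that for $n\ge2$ and $C\log n\le k\le n/C$, with probability at least $1-n^{-2}$,
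\begin{equation}\label{P}
\min_{a\in\R}\mu_n(|u-a|^q)\le C\E_{n,q}(u),\qquad u:\X_n\to\R,\ q=1,2.
\end{equation}
In particular, the graph is connected and $\I_n\wedge\lambda_{n,1}\ge1/C$.
\end{enumerate}
If $k=k_n$ satisfies
\begin{equation}\label{K}
k/\log n\to\infty,\qquad k/n\to0,
\end{equation}
then the following assertions hold almost surely.
\begin{enumerate}
\item[$(2)$] $\lambda_{n,j}\to\lambda_j$ for every $j\ge0$. If $u_{n,0},\dots,u_{n,J}$ are orthonormal eigenvectors for $\lambda_{n,0},\dots,\lambda_{n,J}$, then there are orthonormal eigenfunctions $\psi_{n,0},\dots,\psi_{n,J}$ of $L$ for $\lambda_0,\dots,\lambda_J$ such that
$$\frac1n\sum_{i=1}^n|u_{n,j}(X_i)-\psi_{n,j}(X_i)|^2\to0,\qquad 0\le j\le J.$$
The same is true for the eigenvalues and eigenvectors of $\tilde L_n$.
\item[$(3)$] $\I_n\to\I\in(0,\infty)$. If $S_n$ attains $\I_n$, then every subsequence has a further subsequence along which $1_{S_n}\mu_n\to1_E\mu$ weakly, for a set $E$ which attains $\I$.
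\end{enumerate}
\end{thm}

By (2) and (3), the powers of $k/n$ in \eqref{P} are optimal. The order $\log n$ in (1) is optimal too, since for uniform points in a square the graph is disconnected with high probability when $k$ is a small multiple of $\log n$, see \cite{BBSW}. We do not obtain rates of convergence, and we do not treat data on curved submanifolds.

The conditions are easy to verify for the standard families of distributions.

\begin{cor}\label{C1}
The conclusions of Theorem \ref{T} hold in each of the following cases.
\begin{enumerate}
\item[$(1)$] $p$ is log-concave or, more generally, $p=W^{-\beta}$ with $\beta>d$ and $W:\R^d\to(0,\infty]$ convex.
\item[$(2)$] $p=\e^{-V-V_0}$, where $V_0$ is bounded and continuous, $V\in C^1(\R^d)$, and
$\liminf_{|x|\to\infty}\langle x,\nabla V(x)\rangle>d$.
\item[$(3)$] $p$ is a finite mixture of everywhere positive densities of these two types, for instance of non-degenerate Gaussian, Student or Cauchy densities.
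\item[$(4)$] $\mu$ is the convolution of a compactly supported probability measure with a non-degenerate Gaussian law.
\end{enumerate}
\end{cor}

For example, if $p$ is proportional to $(1+|x|^2)^{-d}$, then the conformal metric is that of the round sphere of volume one. So the eigenvalues of the graph converge to $l(l+d-1)\vol(\mathbb S^d)^{2/d}$, $l\ge0$, with the multiplicities of spherical harmonics.

Since every power tail is allowed in Corollary \ref{C1}, the limit of the theory appears at the logarithmic scale. There (A3) is sharp.

\begin{cor}\label{C2}
Let $p(x)=c(1+|x|)^{-d}\log^{-a}(\e+|x|)$ with $a>1$, and assume \eqref{K}.
\begin{enumerate}
\item[$(1)$] $L$ has discrete spectrum if and only if $a>d$, and in this case all conclusions of Theorem \ref{T} hold.
\item[$(2)$] If $a<d$, then almost surely $\lambda_{n,j}\to0$ for every $j$.
\end{enumerate}
\end{cor}

Condition (A2) cannot be replaced by a Gaussian upper bound on $p$. In Section 5 we give a smooth positive density with such a bound for which $L$ has discrete spectrum, while the graph is disconnected for infinitely many $n$.

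The proof of Theorem \ref{T} combines an estimate outside a compact set with a local inequality. This is the scheme used for super Poincar\'e inequalities in \cite{CGWW} and, for jump forms, in \cite{WW}, where the outer estimate comes from a Lyapunov function. Here it comes from an isoperimetric inequality for sets of outliers, which is the new ingredient and is proved in Section 2. The local part, in Section 3, uses known devices: averages over small cubes as in \cite{CCS,MP,CG}, and difference quotients as in \cite{BBM}. The corollaries are proved in Section 4.

\section{An isoperimetric inequality for the outliers}

We first fix some notation. Taking $t=0$ in (A2) gives $p(x)\le Ap(0)(1+|x|)^{-d}$, so $p$ is bounded. Choose $r_0\in(0,1]$ with $B(0,2r_0)\subset\Omega$. For $R\ge1$ and $t\in(0,1/2]$ let
$$K_{R,t}=\big((1-t)\overline\Omega\big)\cap B(0,R),\qquad \Lambda_{R,t}=\big(\Omega\cap B(0,R)\big)\setminus K_{R,t}.$$
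The sets $K_{R,t}$ are compact convex subsets of $\Omega$ which contain $B(0,r_0)$, and their interiors exhaust $\Omega$. The layer $\Lambda_{R,t}$ is empty when $\Omega=\R^d$. For $m\ge1$ put
$$\Sigma_m=\{2^m<|x|\le2^{m+1}\},\qquad a_m=2^m\bar p(2^{m-1})^{1/d},\qquad U=\bigcup_{m:\,a_m<\vv}\Sigma_m.$$
Then $\mu(\Sigma_m)\le Ca_m^d$, and (A3) implies $\sum_ma_m<\infty$.

We recall the relative Vapnik--Chervonenkis inequalities, see \cite[Theorem 5.1]{BBL}; their use for nearest neighbour balls is as in \cite{CD}. If a class of sets has shatter coefficients $s(\cdot)$ and $\delta\in(0,1)$, then with probability at least $1-2\delta$ every set $E$ of the class satisfies
$$|\mu_n(E)-\mu(E)|\le2\sqrt{\mu_n(E)\vee\mu(E)}\,\sqrt{\frac{\log s(2n)+\log(4/\delta)}n}.$$
We apply this to the class which consists of all balls, all half-open cubes parallel to the axes, and the set $U$. Its shatter coefficients grow polynomially. Hence there is a constant $C_0$, depending only on $d$, such that with probability at least $1-n^{-2}$,
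\begin{equation}\label{VC}
\big|\sqrt{\mu_n(E)}-\sqrt{\mu(E)}\big|\le\tau\vv^{d/2}\ \text{ for all these sets},\qquad \tau:=C_0\sqrt{\frac{\log n}k}.
\end{equation}

In this section and the next one we assume \eqref{VC} and that $\vv+\tau$ is small enough; in particular $k$ is large. By $o(1)$ we mean a quantity which tends to $0$ as $\vv+\tau\to0$. Constants, thresholds and $o(1)$ terms may depend on $p$ and on fixed parameters, compact sets and test functions. They do not depend on the sample, or on the set $S$ or the function $u$ under consideration. Since $\mu_n(B_x)=(k+1)/n$, we have
\begin{equation}\label{BX}
\mu(B_x)=(1+o(1))\vv^d,\quad\text{in particular}\quad \vv^d/4\le\mu(B_x)\le4\vv^d,\qquad x\in\X_n.
\end{equation}

Let
$$N=2\cdot49^d,\qquad A_1=A(1+2/r_0)^d,\qquad \eta=\frac1{8NA_1}.$$
Condition (A2) enters through the following lemma.

\begin{lem}\label{L1}
Let $B$ be a ball with at least $k/N$ sample points. If $t\in(0,1]$ and $tB\subset\{|x|\ge r_0/2\}$, then $tB$ contains at least $2\eta k$ sample points.
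\end{lem}

\begin{proof}
By (A2),
$$\mu(tB)=\int_Bt^dp(tx)\,\d x\ge\frac1A\int_B\Big(\frac{t|x|}{1+t|x|}\Big)^dp(x)\,\d x\ge\frac{\mu(B)}{A_1}.$$
Two applications of \eqref{VC} give $\sqrt{\mu_n(tB)}\ge\vv^{d/2}\big((NA_1)^{-1/2}-2\tau\big)$. For small $\tau$ this is at least $(2\eta\vv^d)^{1/2}$.
\end{proof}

Now fix $S\subset\X_n\setminus B(0,r_0)$. Let $e(S)$ be the number of pairs $(x,y)$ with $x\in S$, $y\notin S$ and $x\to y$. Define
$$\partial S=\big\{x\in S:\ \#\{y\notin S:x\to y\}\ge\eta k\big\},\qquad S^\circ=S\setminus\partial S.$$
Then $e(S)\ge\eta k\,\#\partial S$. The definition also has the following immediate consequence.
\begin{enumerate}
\item[$(*)$] Let $y\in S^\circ$ and $E\subset B_y$. If $E$ contains at least $2\eta k$ sample points and fewer than $\eta k$ points of $\partial S$, then $E$ meets $S^\circ$.
\end{enumerate}
For $z\ne0$ write $\hat z=z/|z|$ and $\Gamma(z,\alpha)=\{x\ne0:|\hat x-\hat z|\le\alpha\}$. A ball $B(z,\sigma|z|)$ with $z\ne0$ and $0<\sigma\le1/8$ is called \emph{marked} if it contains at least $k/N$ sample points and meets $S^\circ$.

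The next lemma is the main step. We slide a marked ball towards the origin. If it does not run into $\partial S$, it can lose contact with $S^\circ$ only where the sample is much denser, and there we find a marked ball of half the angular size. The changes of direction are then summable.

\begin{lem}\label{L2}
$(1)$ If $B(z,\sigma|z|)$ is marked, then $\Gamma(z,16\sigma)$ contains at least $\eta k$ points of $\partial S$.

$(2)$ If $S^\circ\ne\emptyset$, then $\#\partial S\ge\eta k$.
\end{lem}

\begin{proof}
(1) Suppose that the assertion fails for $B=B(z,\sigma|z|)$. For $l\ge0$ let
$$z_l=(1-\sigma)^lz,\qquad B_l=(1-\sigma)^lB=B(z_l,\sigma|z_l|),\qquad B_l^+=B(z_l,4\sigma|z_l|).$$
Since $|\hat x-\hat z_l|\le2|x-z_l|/|z_l|$, we have $B_l^+\subset\Gamma(z,8\sigma)$. Thus each $B_l^+$ contains fewer than $\eta k$ points of $\partial S$.

The ball $B_0$ meets $S^\circ$, and $B_l\subset B(0,r_0)$ for large $l$. Let $l$ be the largest index for which $B_l$ meets $S^\circ$, and take $y\in B_l\cap S^\circ$. As $|y|>r_0$, every point of $B_{l+1}$ has norm at least $(1-\sigma)^2r_0/(1+\sigma)\ge r_0/2$. By Lemma \ref{L1}, $B_{l+1}$ contains at least $2\eta k$ sample points. It lies in $B_l^+$ and does not meet $S^\circ$, so by $(*)$ it is not contained in $B_y$. On the other hand, $B_{l+1}\subset B(y,3\sigma|z_l|)$. Therefore
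$$r(y)<3\sigma|z_l|,\qquad\text{and so}\qquad B_y\subset B_l^+.$$

Cover $B_l^+$ by at most $33^d\le N$ balls of radius $\sigma|z_l|/4$ with centres in $B_l^+$. One of them, with centre $z'$ say, contains at least $k/N\ge2\eta k$ sample points of $B_y$. By $(*)$, applied to its intersection with $B_y$, it meets $S^\circ$. Since $|z'|\ge|z_l|/2$, it is contained in $B(z',\frac\sigma2|z'|)$, so the latter ball is marked. Moreover $|\hat z'-\hat z|\le8\sigma$, whence
$$\Gamma\big(z',16\cdot\tfrac\sigma2\big)\subset\Gamma(z,16\sigma).$$
So the assertion also fails for a marked ball with parameter $\sigma/2$.

By iteration, there are marked balls with arbitrarily small parameter $\sigma$. As $k\ge2N$, each of them contains two distinct sample points $x,x'$, and these satisfy $|x-x'|\le3\sigma|x|$. This is impossible, because $\X_n$ is finite.

(2) Suppose that $\#\partial S<\eta k$, and let $y$ be a point of $S^\circ$ of least norm. By \eqref{VC}, $B(0,r_0)$ contains more than $k$ sample points, so $r(y)\le|y|+r_0\le2|y|$. By $(*)$, the set $B_y\cap\{|x|<|y|\}$ contains fewer than $2\eta k\le k/2$ sample points. Hence at least $k/2$ sample points of $B_y$ lie in $\{|y|\le|x|\le3|y|\}$. Cover this shell by at most $49^d$ balls of radius $|y|/8$ centred in it. One of them, with centre $z$, contains at least $k/N$ sample points of $B_y$, and meets $S^\circ$ by $(*)$. Then $B(z,|z|/8)$ is marked, and (1) gives a contradiction.
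\end{proof}

It remains to count the points of $S^\circ$ which can share one cone.

\begin{prp}\label{P1}
For every $\delta>0$ there is a compact set $K\subset\Omega$ such that, for $\vv+\tau$ small enough,
$$k\,\#S\le\frac\delta\vv\,e(S),\qquad S\subset\X_n\setminus K.$$
\end{prp}

\begin{proof}
Let $K=K_{R,t}$ and $\Lambda=\Lambda_{R,t}$ with $R=2^{m_0}$, where $m_0\ge1$ and $t$ will be chosen at the end. Put $\alpha=\sum_{m\ge m_0}a_m$. Below, $C$ does not depend on $R$ or $t$, and $C_R$ does not depend on $t$. Every point of $S$ lies in $\Lambda$ or in some $\Sigma_m$ with $m\ge m_0$. Split $S^\circ$ into the sets
$$S_*=\Big\{x\in S^\circ:\frac{r(x)}{|x|}>\frac18\Big\},\qquad
S_j=\Big\{x\in S^\circ:2^{-j-1}<\frac{r(x)}{|x|}\le2^{-j}\Big\},\quad j\ge3.$$
We shall use the following packing bound: a set of diameter at most $s$ contains at most $k+1$ sample points $x$ with $r(x)\ge s$. Indeed, it is contained in $B_x$ for any such $x$.

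(a) Fix $j\ge3$. For $x\in S_j$ the ball $B_x$ is marked. By Lemma \ref{L2}(1), $\Gamma(x,16\cdot2^{-j})$ contains at least $\eta k$ points of $\partial S$. Take a maximal subset of $S_j$ whose directions are more than $32\cdot2^{-j}$ apart. The corresponding cones are disjoint. Consequently, $S_j$ is covered by at most $\#\partial S/(\eta k)$ cones of the form $\Gamma=\Gamma(x,32\cdot2^{-j})$. We estimate $\#(S_j\cap\Gamma)$.

Subdividing in polar coordinates, we cover $\Gamma\cap\Sigma_m$ by $C2^j$ sets of diameter at most $2^{m-j-1}$. By the packing bound,
$$\#(S_j\cap\Gamma\cap\Sigma_m)\le Ck2^j.$$
If $x\in S_j\cap\Sigma_m$, then $B_x\subset\{|y|\ge2^{m-1}\}$, and \eqref{BX} gives
$\vv^d/4\le\omega_d\,\bar p(2^{m-1})\,2^{(m+1-j)d}$.
So $S_j\cap\Sigma_m$ is empty unless $2^j\le Ca_m/\vv$.

To treat $\Lambda$, let $g(x)=\inf\{s>0:x\in s\Omega\}$. This function is positively homogeneous and $r_0^{-1}$-Lipschitz. On $\Lambda$ we have $1-t<g<1$ and $r_0<|x|\le R$, so that $\big||x|^{-1}-g(\hat x)\big|\le t/r_0$. Hence the norms of the points of $\Gamma\cap\Lambda$ lie in an interval of length $C_R(t+2^{-j})$. Thus $\Gamma\cap\Lambda$ is covered by $C_R(1+t2^j)$ sets of diameter at most $r_02^{-j-1}$, and
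$$\#(S_j\cap\Gamma\cap\Lambda)\le C_Rk(1+t2^j).$$
Since $p$ is bounded, \eqref{BX} shows that $S_j\cap\Lambda$ is empty unless $2^j\le C_R/\vv$.

Summing first over $j$ and then over $m$, we obtain
\begin{equation}\label{SJ}
\sum_{j\ge3}\#S_j\le\#\partial S\,\Big(\frac{C\alpha+C_Rt}\vv+C_R\log\frac2\vv\Big).
\end{equation}

(b) By the packing bound, $S_*$ has at most $C_Rk$ points in $\Lambda$, and at most $Ck$ points in each $\Sigma_m$. At most $\alpha/\vv$ indices $m\ge m_0$ satisfy $a_m\ge\vv$. The other shells lie in $U$, and
$$\mu(U)\le C\vv^{d-1}\sum_{m:\,a_m<\vv}a_m=o(1)\vv^{d-1}.$$
By \eqref{VC}, $U$ contains at most $2n\mu(U)+2k=o(1)k/\vv$ sample points. So $\#S_*\le(C\alpha+o(1))k/\vv$. If $S_*\ne\emptyset$, then $k\le\#\partial S/\eta$ by Lemma \ref{L2}(2). In all cases, therefore,
\begin{equation}\label{SS}
\#S_*\le\#\partial S\,\frac{C\alpha+o(1)}\vv.
\end{equation}

From \eqref{SJ}, \eqref{SS} and $e(S)\ge\eta k\,\#\partial S$ we get
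$$k\,\#S\le\frac{C\alpha+C_Rt+o(1)}\vv\,e(S).$$
The proof is finished by choosing first $m_0$ large and then $t$ small.
\end{proof}

\section{Proof of Theorem \ref{T}}

We begin with the local structure of the graph. Let $\rho=(\omega_dp)^{-1/d}$ on $\Omega$. Partition $\R^d$ into half-open cubes of side $\tau^{1/d}\vv$, which we call cells.

\begin{lem}\label{L3}
Let $R>0$ and let $K\subset\Omega$ be compact.
\begin{enumerate}
\item[$(1)$] If $B_x$ meets $\Omega\cap B(0,R)$, then $r(x)=o(1)$.
\item[$(2)$] A sample point $x\in K$ is adjacent to all other sample points within distance $(1-o(1))\vv\rho(x)$, and to none beyond distance $(1+o(1))\vv\rho(x)$. Moreover $\deg(x)=(1+o(1))k$.
\item[$(3)$] If a cell $Q$ contains a point $y\in K$, then $\mu_n(Q)$ and $\mu(Q)$ are both equal to $(1+o(1))p(y)\vol Q$.
\item[$(4)$] Every point of $\R^d$ belongs to at most $Ck$ of the balls $B_x$. In particular, $k\le\deg\le Ck$ on $\X_n$.
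\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $s\in(0,1]$. Suppose that $y\in B_x\cap\Omega\cap B(0,R)$ and $r(x)\ge s$. Then $B_x\supset B(z,s)$, where $z=y+s(x-y)/r(x)\in\Omega\cap B(0,R+1)$. The function $z\mapsto\mu(B(z,s))$ is continuous and positive on the compact set $\overline\Omega\cap B(0,R+1)$. For small $\vv$ this contradicts \eqref{BX}.

(2) Let $x\in K\cap B_y$, where $y=x$ is allowed. By (1), $p=(1+o(1))p(x)$ on $B_y$. So \eqref{BX} gives $r(y)=(1+o(1))\vv\rho(x)$. This proves the first assertion, and the second then follows from \eqref{VC}.

(3) This follows from the continuity of $p$ and \eqref{VC}, since $\vol Q=\tau\vv^d$.

(4) We use Stone's argument \cite{S}. Given $y$, cover $\R^d$ by a bounded number of cones with vertex $y$ and angular diameter at most $\pi/3$. Among the sample points $x$ of one cone with $y\in B_x$, let $x_0$ be farthest from $y$. All of them are within distance $|x_0-y|\le r(x_0)$ of $x_0$, so there are at most $k+1$.
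\end{proof}

From now on $q\in\{1,2\}$. For $u:\X_n\to\R$ let $\bar u:\R^d\to\R$ be equal on each cell to the mean of $u$ over the sample points of that cell, and to $0$ if there are none. Fix a smooth probability density $\chi$ supported in $\{|z|<\frac12\inf_\Omega\rho\}$, and put
$$D_u(x,z)=\frac{\bar u(x+\vv z)-\bar u(x)}\vv,\qquad w_u(x)=\int\bar u(x+\vv z)\chi(z)\,\d z.$$

\begin{lem}\label{L4}
Let $K\subset\Omega$ be compact, let $K'\subset\Omega$ be a compact neighbourhood of $K$, and let $b\in(0,1)$. Then for all $u:\X_n\to\R$,
\begin{gather}
\mu(1_K|\bar u|^q)\le2\mu_n(|u|^q),\qquad
\mu_n(1_K|u|^q)\le C\vv^q\E_{n,q}(u)+4\mu(1_{K'}|\bar u|^q),\label{E1}\\
\frac{c_q}2\int_K\int_{|z|<b\rho(x)}|D_u(x,z)|^q\,p(x)^2\,\d z\,\d x\le(1+o(1))\E_{n,q}(u),\label{E2}\\
\int_K\big(|\nabla w_u|^q+\vv^{-q}|w_u-\bar u|^q\big)\,\d x\le C\E_{n,q}(u).\label{E3}
\end{gather}
\end{lem}

\begin{proof}
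We apply Lemma \ref{L3} on $K'$. Sums are taken over sample points. The first inequality in \eqref{E1} follows from Jensen's inequality and Lemma \ref{L3}(3).

Let $Q$ be a cell containing $x_0\in K$. By \eqref{VC}, the ball $B(x_0,\vv\rho(x_0)/2)$ contains at least $2^{-d-1}k$ sample points $y$. Each of them is equal or adjacent to every sample point of $Q$, and
$$\sum_{x\in Q}|u(x)-\bar u(x)|^q\le2^q\sum_{x\in Q}|u(x)-u(y)|^q.$$
Averaging over $y$ and summing over $Q$ gives $\mu_n(1_K|u-\bar u|^q)\le C\vv^q\E_{n,q}(u)$. Since $\mu_n(Q)\le2\mu(Q)$, the second inequality in \eqref{E1} follows.

The left-hand side of \eqref{E2} equals
$$\frac{c_q}{2\vv^{d+q}}\int_K\int_{|y-x|<b\vv\rho(x)}|\bar u(x)-\bar u(y)|^q\,p(x)^2\,\d y\,\d x.$$
Suppose that a product of distinct cells $Q\times Q'$ meets the domain of integration. Then every sample point of $Q$ is adjacent to every sample point of $Q'$. By Lemma \ref{L3}(3) and Jensen's inequality, the integral over $Q\times Q'$ is at most
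$$\frac{1+o(1)}{n^2}\sum_{x\in Q}\sum_{y\in Q'}|u(x)-u(y)|^q.$$
As $n^2\vv^d=nk$, this proves \eqref{E2}. Finally,
$$w_u-\bar u=\vv\int D_u(\cdot,z)\chi(z)\,\d z,\qquad \nabla w_u=-\int D_u(\cdot,z)\nabla\chi(z)\,\d z,$$
so \eqref{E3} follows from \eqref{E2} with $b=1/2$.
\end{proof}

Combining this with Proposition \ref{P1}, we obtain an inequality of super Poincar\'e type which is uniform in $n$.

\begin{lem}\label{L5}
For every $\delta>0$ there are a set $K=K_{R,t}$ and a constant $C$ such that, for $\vv+\tau$ small enough,
\begin{equation}\label{SP}
\mu_n(|u|^q)\le\delta\E_{n,q}(u)+C\mu(1_K|\bar u|^q),\qquad u:\X_n\to\R.
\end{equation}
\end{lem}

\begin{proof}
Let $K_0$ be given by Proposition \ref{P1} for a constant $\delta'>0$, and let $v$ vanish on $\X_n\cap K_0$. Apply the proposition to $\{|v|^q>s\}$ and integrate over $s>0$. This gives
$$k\sum_x|v(x)|^q\le\frac{\delta'}\vv\sum_{x\to y}\big(|v(x)|^q-|v(y)|^q\big)^+
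\le\frac{q\delta'}\vv\sum_{x\to y}|v(x)|^{q-1}|v(x)-v(y)|.$$
For each $x$ there are exactly $k$ points $y$ with $x\to y$. So H\"older's inequality yields $\mu_n(|v|^q)\le2c_q^{-1}(q\delta')^q\E_{n,q}(v)$. We choose $\delta'$ such that this coefficient is at most $\delta/4$.

Take $\varphi\in C_0^\infty(\Omega)$ with $0\le\varphi\le1$ and $\varphi=1$ on $K_0$. Let $K_1\subset\Omega$ be a compact neighbourhood of its support. For $v=(1-\varphi)u$ we have
$$|v(x)-v(y)|\le|u(x)-u(y)|+|u(x)|\,|\varphi(x)-\varphi(y)|.$$
If $x\sim y$ and $\varphi(x)\ne\varphi(y)$, then $|x-y|\le C\vv$ and $x\in K_1$ by Lemma \ref{L3}(2). Hence $\E_{n,q}(v)\le2\E_{n,q}(u)+C\mu_n(1_{K_1}|u|^q)$. Since $u=v$ outside $K_1$,
$$\mu_n(|u|^q)\le\frac\delta2\E_{n,q}(u)+C\mu_n(1_{K_1}|u|^q).$$
Now \eqref{SP} follows from \eqref{E1}, for any $K_{R,t}$ whose interior contains $K_1$.
\end{proof}

The next two lemmas concern test functions. These need not vanish near $\partial\Omega$.

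\begin{lem}\label{L6}
For $\varphi\in C_0^\infty(\R^d)$ we have $\E_{n,q}(\varphi)\le\E_q(\varphi)+o(1)$. This does not require {\rm(A3)}.
\end{lem}

\begin{proof}
Let $\operatorname{supp}\varphi\subset B(0,R)$, $K=K_{R+1,t}$ and $\Lambda=\Lambda_{R+1,t}$. The cells have diameter $o(1)\vv$. So for $x\in\X_n\cap K$, Lemma \ref{L3}(2)--(3) gives
\begin{align*}
\sum_{y\sim x}|\varphi(x)-\varphi(y)|^q
&\le np(x)\int_{|z|\le\vv\rho(x)}|\langle\nabla\varphi(x),z\rangle|^q\,\d z+o(1)k\vv^q\\
&=k\vv^q\big(m_q\rho(x)^q|\nabla\varphi(x)|^q+o(1)\big).
\end{align*}
Therefore the terms with $x\in K$ contribute to $\E_{n,q}(\varphi)$ at most
$$\mu_n\big(1_K|\nabla\varphi|^qp^{-q/d}\big)+o(1)\le\E_q(\varphi)+o(1).$$

Next, let $x\notin K$, $x\sim y$ and $\varphi(x)\ne\varphi(y)$. Both points lie in $B_a$ for some $a\in\{x,y\}$, and one of them lies in $B(0,R)$. By Lemma \ref{L3}(1), $r(a)=o(1)$. So $x\in\Lambda$, and $B_a$ lies in an $o(1)$-neighbourhood of $\Lambda$. Let $F$ be the set of all such points $a$. By H\"older's inequality, which applies as $q\le d$, and by Lemma \ref{L3}(4), these terms contribute at most
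$$\frac C{n\vv^q}\sum_{a\in F}r(a)^q\le C\Big(\frac1k\sum_{a\in F}r(a)^d\Big)^{q/d}
\le C\Big(\vol\bigcup_{a\in F}B_a\Big)^{q/d}\le C\big(\vol\overline\Lambda\big)^{q/d}+o(1),$$
with $C$ independent of $t$. Since $\partial\Omega$ is a null set, $\vol\overline\Lambda\to0$ as $t\to0$.
\end{proof}

\begin{lem}\label{L7}
For $u\in\D_q$ there are $\varphi_l\in C_0^\infty(\R^d)$ such that $\varphi_l\to u$ in $L^q(\mu)$ and $\limsup_l\E_q(\varphi_l)\le\E_q(u)$. In particular, $C_0^\infty(\R^d)$ is a core of $(\E_2,\D_2)$.
\end{lem}

\begin{proof}
By truncation we may assume that $u$ is bounded. For $R>1$, the function $\zeta_R(x)=1\wedge(2-\log|x|/\log R)^+$ satisfies
$$\E_q(\zeta_R)\le C(\log R)^{1-q}\sup_{|x|\ge R}\big(|x|^dp(x)\big)^{1-q/d}.$$
This tends to $0$ as $R\to\infty$, because $a_m\to0$. So we may also assume that $u$ has bounded support.

For $t\in(0,1)$ let $u_t(x)=u(tx)$. Then $u_t\to u$ in $L^q(\mu)$ as $t\uparrow1$. By (A2) we have $p(y/t)\le Ap(y)$, so dominated convergence gives
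$$\E_q(u_t)=t^{q-d}\int_{t\Omega}p(y/t)^{1-q/d}\,|\nabla u(y)|^q\,\d y\to\E_q(u).$$
The function $u_t$ is locally in $H^1$, respectively $BV$, on the neighbourhood $t^{-1}\Omega$ of $\overline\Omega$. After multiplication by a cut-off function which does not change it on $\Omega$, it can thus be mollified on $\R^d$. As $p$ is bounded, the mollifications converge to $u_t$ in $L^q(\mu)$, and their energies converge to $\E_q(u_t)$. For $q=1$ the last assertion needs that $|\nabla u_t|$ does not charge $\partial\Omega$. This holds for all but countably many $t$, because the sets $t\,\partial\Omega$ are disjoint.

For $q=2$, the resulting sequence converges weakly in the Hilbert space $\D_2$ and its norms converge, so it converges strongly.
\end{proof}

Assume now \eqref{K}. Then $\vv+\tau\to0$. Almost surely, \eqref{VC} holds for all large $n$ by the Borel--Cantelli lemma, and $\mu_n\to\mu$ weakly. We fix such a sample. By Lemma \ref{L3}(2) and (4), $\mu_n\le\tilde\mu_n\le C\mu_n$ and $\tilde\mu_n\to\mu$ weakly.

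For $u_n:\X_n\to\R$ and $u\in L^q(\mu)$, we write $u_n\Rightarrow u$ if
\begin{equation}\label{CV}
\lim_{l\to\infty}\limsup_{n\to\infty}\mu_n(|u_n-\varphi_l|^q)=0
\end{equation}
for one, and hence for every, sequence $\varphi_l\in C_0^\infty(\R^d)$ which tends to $u$ in $L^q(\mu)$. This convergence is linear, and it implies that $u_n\mu_n\to u\mu$ weakly. For $q=2$, it implies the convergence of inner products, whether they are taken in $L^2(\mu_n)$ or in $L^2(\tilde\mu_n)$.

\begin{lem}\label{L8}
If $\mu_n(|u_n|^q)+\E_{n,q}(u_n)\le M<\infty$ along a subsequence, then along a further subsequence $u_n\Rightarrow u$ for some $u\in\D_q$, and $\E_q(u)\le\liminf_n\E_{n,q}(u_n)$.
\end{lem}

\begin{proof}
By \eqref{E1} and \eqref{E3}, $w_{u_n}$ is bounded in $W^{1,q}_{\rm loc}(\Omega)$, and $w_{u_n}-\bar u_n\to0$ in $L^q_{\rm loc}(\Omega)$. By Rellich's theorem, along a subsequence $\bar u_n\to u$ in $L^q_{\rm loc}(\Omega)$. The limit is locally in $H^1$, respectively $BV$, and $u\in L^q(\mu)$ by \eqref{E1}.

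The functions $D_{u_n}(x,z)$ converge to $\langle z,\nabla u(x)\rangle$ as distributions on $\Omega\times\R^d$. The weighted $L^2$ norm and the weighted total variation on an open set are lower semicontinuous under this convergence. So \eqref{E2} yields
\begin{align*}
\liminf_n\E_{n,q}(u_n)&\ge\frac{c_q}2\int_{\operatorname{int}K}\int_{|z|<b\rho(x)}|\langle z,\nabla u\rangle|^q\,p^2\,\d z\,\d x\\
&=b^{d+q}\int_{\operatorname{int}K}|\nabla u|^qp^{1-q/d}\,\d x.
\end{align*}
Letting $b\uparrow1$ and $K\uparrow\Omega$, we obtain $u\in\D_q$ and the asserted inequality.

Take $\varphi_l$ from Lemma \ref{L7}, and apply \eqref{SP} to $u_n-\varphi_l$. The cell averages of $\varphi_l$ converge to $\varphi_l$ uniformly on compact subsets of $\Omega$. Together with Lemma \ref{L6}, this gives
$$\limsup_n\mu_n(|u_n-\varphi_l|^q)\le2\delta\big(M+\E_q(\varphi_l)\big)+C_\delta\,\mu(|u-\varphi_l|^q).$$
We let first $l\to\infty$ and then $\delta\to0$ to get \eqref{CV}.
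\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
We first show that the spectrum of $L$ is discrete. Take any sequence $k_n$ which satisfies \eqref{K}, apply \eqref{SP} to $\varphi\in C_0^\infty(\R^d)$, and let $n\to\infty$. By Lemma \ref{L6},
$$\mu(\varphi^2)\le\delta\E_2(\varphi)+C\mu(1_K\varphi^2),$$
where $K$ and $C$ depend on $\delta$. By Lemma \ref{L7} this extends to $\D_2$. Together with Rellich's theorem on $K$, it shows that $\D_2$ is compactly embedded in $L^2(\mu)$. Since $\Omega$ is connected, the eigenvalue $0$ is simple.

(1) If $C$ is large and $C\log n\le k\le n/C$, then $\vv+\tau$ is as small as we need. Assume \eqref{VC}, and let $K$ be given by Lemma \ref{L5} for $\delta=1$. Let $a$ be the Lebesgue mean of $w_u$ over $K$. The Poincar\'e inequality on the convex body $K$ and \eqref{E3} give
$$\mu(1_K|\bar u-a|^q)\le C\int_K\big(|\nabla w_u|^q+|w_u-\bar u|^q\big)\,\d x\le C\E_{n,q}(u).$$
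Then \eqref{P} follows by applying \eqref{SP} to $u-a$.

(2) The following argument applies to both $L_n$ and $\tilde L_n$. Let $H\subset C_0^\infty(\R^d)$ be spanned by $j+1$ functions which are linearly independent in $L^2(\mu)$. On $H$, the discrete inner products converge to that of $L^2(\mu)$. By Lemma \ref{L6}, the non-negative quadratic forms $\E_{n,2}$ are uniformly bounded, hence equicontinuous, on the unit sphere of $H$. So the min-max principle gives
\begin{equation}\label{UB}
\limsup_n\lambda_{n,j}\le\max_{\varphi\in H\setminus\{0\}}\frac{\E_2(\varphi)}{\mu(\varphi^2)}.
\end{equation}
By Lemma \ref{L7}, the infimum of the right-hand side over $H$ is $\lambda_j$.

Thus the eigenvectors $u_{n,0},\dots,u_{n,J}$ have bounded energies. By Lemma \ref{L8}, every subsequence has a further subsequence along which $u_{n,j}\Rightarrow\psi_j$ for all $j\le J$. The functions $\psi_j$ are orthonormal, and along this subsequence
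$$\E_2(\psi_j)\le\liminf_n\lambda_{n,j}\le\limsup_n\lambda_{n,j}\le\lambda_j.$$
Suppose that $\psi_0,\dots,\psi_{j-1}$ are eigenfunctions for $\lambda_0,\dots,\lambda_{j-1}$. Since $\psi_j$ is orthogonal to them, $\E_2(\psi_j)\ge\lambda_j$, with equality only if $L\psi_j=\lambda_j\psi_j$. By induction, all $\psi_j$ are eigenfunctions and $\lambda_{n,j}\to\lambda_j$. As the initial subsequence was arbitrary, the eigenvalues converge along the whole sequence.

To evaluate eigenfunctions at sample points, fix in advance Borel versions of an orthonormal eigenbasis, and for each member a sequence in $C_0^\infty(\R^d)$ which approximates it in $L^2(\mu)$. By the strong law of large numbers, almost surely $\psi|_{\X_n}\Rightarrow\psi$ for each member $\psi$, and hence for every eigenfunction. Along the above subsequence we therefore have $\sum_{j\le J}\mu_n(|u_{n,j}-\psi_j|^2)\to0$. It follows that the infimum of this sum, over all orthonormal systems of eigenfunctions for $\lambda_0,\dots,\lambda_J$, tends to $0$ along the whole sequence.

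(3) Taking a small ball for $E$, we see that $\I<\infty$. The coarea formula, applied above and below a median, gives
$$\I_n\min_a\mu_n(|v-a|)\le\E_{n,1}(v),\qquad v:\X_n\to\R.$$
By Lemma \ref{L6}, for non-constant $\varphi|_\Omega$ with $\varphi\in C_0^\infty(\R^d)$,
$$\big(\limsup_n\I_n\big)\min_a\mu(|\varphi-a|)\le\E_1(\varphi).$$
If $\mu(E)\le1/2$, then $\min_a\mu(|1_E-a|)=\mu(E)$. So approximating $1_E$ by Lemma \ref{L7} yields $\limsup_n\I_n\le\I$.

Now let $u_n=1_{S_n}/\mu_n(S_n)$, so that $\mu_n(u_n)=1$ and $\E_{n,1}(u_n)=\I_n$. By Lemma \ref{L8}, every subsequence has a further subsequence along which $u_n\Rightarrow u$ and $\mu_n(S_n)\to s\in[0,1/2]$. Since
$$1\le\mu_n(|u_n-\varphi|)+\|\varphi\|_\infty\,\mu_n(S_n),\qquad\varphi\in C_0^\infty(\R^d),$$
it follows from \eqref{CV} that $s>0$. Thus $1_{S_n}\Rightarrow su$. Moreover,
$$\mu\big(\operatorname{dist}(\varphi,\{0,1\})\big)\le\limsup_n\mu_n(|\varphi-1_{S_n}|),\qquad\varphi\in C_0^\infty(\R^d).$$
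So $su=1_E$ for a set $E$ with $\mu(E)=s$. Then $1_{S_n}\mu_n\to1_E\mu$ weakly, and
$$\I\le\frac{\E_1(1_E)}{\mu(E)}=\E_1(u)\le\liminf_n\I_n\le\I.$$
Hence $\I_n\to\I$ and $E$ attains $\I$. Finally, $\I>0$ by (1).
\end{proof}

\section{Proofs of Corollaries}

For Corollary \ref{C1} we verify that, for some $\beta>d$ and $A\ge1$,
\begin{equation}\label{AB}
(1+|x|)^\beta p(x)\le A(1+t|x|)^\beta p(tx),\qquad x\in\R^d,\ t\in[0,1].
\end{equation}
This inequality remains true when $\beta$ is decreased, so it implies (A2). With $t=0$ it gives $p(x)\le C(1+|x|)^{-\beta}$, which implies (A3).

\begin{proof}[Proof of Corollary \ref{C1}]
(1) If $p$ is log-concave, then $p^{-1/\beta}$ is convex for every $\beta>0$. So it suffices to consider $p=W^{-\beta}$. We set $p=0$ on the boundary of $\{W<\infty\}$, which is a null set, and place the origin in the interior. Then (A1) holds.

We claim that $W(x)\ge c(1+|x|)$ on $\Omega$ for some $c>0$. Let $B\subset\Omega$ be a ball and $M=\max_BW$. For $x\in\Omega$ and $s\in(0,1]$, convexity gives
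$$1\ge\mu\big((1-s)x+sB\big)\ge s^d\,(\vol B)\,(W(x)+sM)^{-\beta}.$$
So $W(x)\ge(s^d\vol B)^{1/\beta}-sM$. For small fixed $s$ this is a positive constant, since $\beta>d$. Next, the convex set $\{W\le2W(0)\}$ has non-empty interior and finite volume. It is therefore contained in $\{|x|<R\}$ for some $R$. By convexity, $W(x)\ge W(0)(1+|x|/R)$ for $|x|\ge R$, and the claim follows.

For $x\in\Omega$ and $t\in[0,1]$ we now obtain
$$W(tx)\le tW(x)+W(0)\le W(x)\Big(t+\frac{W(0)}{c(1+|x|)}\Big)\le CW(x)\frac{1+t|x|}{1+|x|},$$
which is \eqref{AB}.

(2) Choose $\beta>d$ and $R>0$ such that $\langle x,\nabla V(x)\rangle\ge\beta$ for $|x|\ge R$. Then $(1+|x|)^\beta\e^{-V(x)}$ decreases along rays outside $B(0,R)$, and it lies between two positive constants on $B(0,R)$. As $V_0$ is bounded, \eqref{AB} follows.

(3) By the above proofs, an everywhere positive density of type (1) or (2) satisfies \eqref{AB} without a change of origin. Take the smallest $\beta$ and the largest $A$ among the components, and add the inequalities.

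(4) Let $\Sigma$ be the covariance matrix of the Gaussian law. Then $-\langle x,\nabla\log p(x)\rangle$ is an average of $\langle x,\Sigma^{-1}(x-y)\rangle$ over $y$ in a fixed compact set. It thus tends to $\infty$ as $|x|\to\infty$, and (2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Conditions (A1) and (A2) hold for all $a>1$, and (A3) holds if and only if $a>d$. So Theorem \ref{T} applies when $a>d$.

Let $a\le d$. Fix a non-zero $\xi\in C_0^\infty((1,2))$, and put $g_T(x)=\xi(T^{-1}\log|x|)$ for $T\ge1$. Then
$$\mu(g_T^2)\ge cT^{1-a},\qquad \E_2(g_T)\le CT^{-1-a+2a/d}.$$
The functions $g_T,g_{2T},g_{4T},\dots$ have disjoint supports. Hence $\E_2(\varphi)\le CT^{2a/d-2}\mu(\varphi^2)$ on their infinite-dimensional span, and the spectrum of $L$ is not discrete. The proof of \eqref{UB} did not use (A3). So almost surely $\limsup_n\lambda_{n,j}\le CT^{2a/d-2}$ for all $j$ and $T$. When $a<d$, we let $T\to\infty$ to obtain (2).
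\end{proof}

\section{Failure of convergence without (A2)}

When $d=2$, the form $\E_2(u)=\int_\Omega|\nabla u|^2\,\d x$ does not see regions where $p$ is very small, but the graph does. This leads to the following example, in which (A1) and (A3) hold.

\begin{prp}
Let $d=2$ and let $k_n$ satisfy \eqref{K}. There is a smooth, positive and radial density $p\le C\e^{-|x|^2}$ such that $L$ has discrete spectrum and $\lambda_1>0$, whereas almost surely $\lambda_{n,1}=0$ for infinitely many $n$.
\end{prp}

\begin{proof}
Choose $n_0<n_1<\cdots$ with $4k_{n_l}/n_l<\e^{-(10l+11)^2}$. Let $\theta:[0,\infty)\to(0,1]$ be a smooth function which equals $1$ within distance $1$ of $\{0,10,20,\dots\}$, and is at most $2^{-l}/n_l$ on $[10l+2,10l+8]$. Put
$$p(x)=Z^{-1}\theta(|x|)\,\e^{-|x|^2},$$
where $Z\le\pi$ is the normalizing constant.

Let $\gamma(\d x)=\pi^{-1}\e^{-|x|^2}\d x$. By Theorem \ref{T} for $\gamma$, the form $\int|\nabla u|^2\,\d x$ on $L^2(\gamma)$ has a spectral gap, and its domain is compactly embedded in $L^2(\gamma)$. Applying the Poincar\'e inequality for $\gamma$ to truncations of $u$, we get
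$$\gamma(u^2)\le C\int|\nabla u|^2\,\d x+C\int_{B(0,1)}u^2\,\d x\le C\big(\E_2(u)+\mu(u^2)\big),\qquad u\in\D_2.$$
Since $\mu\le C\gamma$, the space $\D_2$ is compactly embedded in $L^2(\mu)$. So $L$ has discrete spectrum and $\lambda_1>0$.

The probability that $\X_{n_l}$ meets the annulus $M_l=\{10l+2\le|x|\le10l+8\}$ is at most $C2^{-l}$. The estimates \eqref{VC} and \eqref{BX} do not depend on (A2). Hence, almost surely for all large $l$ and $n=n_l$, they hold and $M_l$ contains no sample point. A unit disc whose centre has norm in $\{0,10,\dots,10l+10\}$ has $\mu$-measure at least $\e^{-(10l+11)^2}>4k/n$. So every such disc contains sample points by \eqref{VC}, and none is contained in a ball $B_x$ by \eqref{BX}.

Suppose that $x\to y$, with $x$ and $y$ on different sides of $M_l$. If $|x|<10l+2$, then $r(x)>6$, and $B_x$ contains one of these discs. If $|x|>10l+8$, then $r(x)>|x|-10l-2$, and $B_x$ contains the unit disc centred at $(10l+10)\hat x$. Both cases are impossible. Since there are sample points on both sides of $M_l$, the graph is disconnected for $n=n_l$, that is, $\lambda_{n_l,1}=0$.
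\end{proof}

\begin{thebibliography}{99}

\bibitem{BBSW} P. Balister, B. Bollob\'as, A. Sarkar, M. Walters, \emph{Connectivity of random $k$-nearest-neighbour graphs}, Adv. Appl. Probab. 37 (2005).

\bibitem{BH} T. Berry, J. Harlim, \emph{Variable bandwidth diffusion kernels}, Appl. Comput. Harmon. Anal. 40 (2016).

\bibitem{BS} T. Berry, T. Sauer, \emph{Consistent manifold representation for topological data analysis}, Found. Data Sci. 1 (2019).

\bibitem{BBL} S. Boucheron, O. Bousquet, G. Lugosi, \emph{Theory of classification: a survey of some recent advances}, ESAIM Probab. Stat. 9 (2005).

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001.

\bibitem{CG} J. Calder, N. Garc\'ia Trillos, \emph{Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs}, Appl. Comput. Harmon. Anal. 60 (2022).

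\bibitem{CCS} M. Caroccia, A. Chambolle, D. Slep\v{c}ev, \emph{Mumford--Shah functionals on graphs and their asymptotics}, Nonlinearity 33 (2020).

\bibitem{CGWW} P. Cattiaux, A. Guillin, F.-Y. Wang, L. Wu, \emph{Lyapunov conditions for super Poincar\'e inequalities}, J. Funct. Anal. 256 (2009).

\bibitem{CD} K. Chaudhuri, S. Dasgupta, \emph{Rates of convergence for the cluster tree}, Adv. Neural Inf. Process. Syst. 23 (2010).

\bibitem{CW} X. Cheng, H.-T. Wu, \emph{Convergence of graph Laplacian with kNN self-tuned kernels}, Inf. Inference 11 (2022).

\bibitem{G} N. Garc\'ia Trillos, \emph{Variational limits of $k$-NN graph-based functionals on data clouds}, SIAM J. Math. Data Sci. 1 (2019).

\bibitem{GGHS} N. Garc\'ia Trillos, M. Gerlach, M. Hein, D. Slep\v{c}ev, \emph{Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator}, Found. Comput. Math. 20 (2020).

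\bibitem{GS} N. Garc\'ia Trillos, D. Slep\v{c}ev, \emph{A variational approach to the consistency of spectral clustering}, Appl. Comput. Harmon. Anal. 45 (2018).

\bibitem{GSBLB} N. Garc\'ia Trillos, D. Slep\v{c}ev, J. von Brecht, T. Laurent, X. Bresson, \emph{Consistency of Cheeger and ratio graph cuts}, J. Mach. Learn. Res. 17 (2016).

\bibitem{HAL} M. Hein, J.-Y. Audibert, U. von Luxburg, \emph{Graph Laplacians and their convergence on random neighborhood graphs}, J. Mach. Learn. Res. 8 (2007).

\bibitem{L} U. von Luxburg, \emph{A tutorial on spectral clustering}, Stat. Comput. 17 (2007).

\bibitem{LBB} U. von Luxburg, M. Belkin, O. Bousquet, \emph{Consistency of spectral clustering}, Ann. Statist. 36 (2008).

\bibitem{MP} T. M\"uller, M. D. Penrose, \emph{Optimal Cheeger cuts and bisections of random geometric graphs}, Ann. Appl. Probab. 30 (2020).

\bibitem{P} M. D. Penrose, \emph{Extremes for the minimal spanning tree on normally distributed points}, Adv. Appl. Probab. 30 (1998).

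\bibitem{S} C. J. Stone, \emph{Consistent nonparametric regression}, Ann. Statist. 5 (1977).

\bibitem{THJ} D. Ting, L. Huang, M. I. Jordan, \emph{An analysis of the convergence of graph Laplacians}, Proc. 27th Int. Conf. Machine Learning, 2010.

\bibitem{WW} F.-Y. Wang, J. Wang, \emph{Functional inequalities for stable-like Dirichlet forms}, J. Theoret. Probab. 28 (2015).

\end{thebibliography}
\end{document}
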